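# A Short Proof of Throughput Invariance for Multi-Antenna Covert Communications in Random Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper revisits covert communication from a multi-antenna transmitter surrounded by random wardens and Poisson interferers. Zheng, Wang, Ng, and Yuan found that, for centralized and distributed antenna systems (CAS/DAS) alike, the maximal covert throughput depends on neither the density nor the power of the interferers. Here this result is proved, for every path-loss exponent above two, by one change of the unit of power. The proof uses no interference distribution, optimal detection threshold, or connectivity formula. The accompanying monotonicity properties of the optimal rate and throughput follow from two short lemmas. One of them, the decrease with the link distance, is shown to hold at a fixed transmit power and to fail in general when the power is re-optimized.

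## I. Introduction

Encryption protects the content of a wireless message, but the fact that a device is transmitting may itself be sensitive. Covert communication asks how much a sender, Alice, can deliver to a receiver, Bob, while a warden, Willie, remains unsure whether she is active.

### A. Previous Works and Motivations

Over Gaussian channels with known noise, the number of covert bits grows only as the square root of the blocklength [1]. A jammer [2] or friendly noise sources [3] can improve the covert performance. He, Yan, Zhou, and Jafarkhani [4] studied the cover provided by a Poisson field of interferers. For one antenna and one warden, they discovered that the interference-limited covert throughput is unaffected by the interferer density $\lambda_J$ and the interfering power $P_J$. Their analysis is built on infinite series for the density of the interference.

Zheng, Wang, Ng, and Yuan [5] extended this invariance to $M$ antennas and $N$ random wardens [5, Proposition 1 and Sec. IV-C]. Their argument has three stages:

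1. For path-loss exponent $\alpha=4$, the detection probability is computed and its maximizing threshold is characterized [5, Theorem 3].
2. The resulting formula is rescaled and combined with a monotonicity result to find how the largest covert power varies [5, Corollaries 1 and 2].
3. This power is inserted into expressions for the connectivity probability, derived separately for the two architectures [5, Theorems 4 and 6].

The conclusion involves none of these formulas, which suggests that it can be reached without them.

### B. Contributions

- The invariance is proved directly from the definitions (Theorem 1), and all three stages above are dispensed with. One argument covers both architectures, every $\alpha>2$, and both the exact throughput and its high-reliability version in [5].
- The monotonicity statements of [5, Proposition 1] are obtained without second derivatives or implicit differentiation (Proposition 1).
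- The statement on the Alice–Bob distance is proved at a fixed transmit power. With re-optimized power it is disproved (Proposition 2).

The tools are not new. The scaling of Poisson interference is classical [6], and dilating the point process has been used to prove density invariance in cellular networks [7], [8]. Rescaling Alice's power together with Willie's threshold appears in [5, Appendix B], applied to the formula for $\alpha=4$. The simplification comes from rescaling the detection and connection *events*, before any probability is evaluated or any optimization is performed.

### C. Organization and Notations

Section II recalls the model, Section III proves the invariance, and Section IV treats the remaining parameters. Section V concludes.

*Notations:* $r_{x,y}$ is the distance between $x$ and $y$, and $\mathcal B(o,D)$ is the disc of radius $D$ about the origin $o$. The conjugate and the Hermitian transpose are $(\cdot)^\dagger$ and $(\cdot)^{\rm H}$. Throughout, $\alpha>2$ and $\delta=2/\alpha$.

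## II. System Model

The model is the interference-limited one of [5]. Bob is at $o$, and Alice's $M$ antennas are at points $a_1,\dots,a_M\ne o$, which all equal one point $a$ in the CAS. The $N$ wardens are placed independently and uniformly in $\mathcal B(o,D)$. The interferers form a Poisson point process (PPP) $\Phi_J$ of density $\lambda_J$ on the plane.

### A. Channel Model

The fading coefficients are independent $\mathcal{CN}(0,1)$ variables, independent of all locations. Alice has total power $P_A$. She uses maximal ratio transmission in the CAS, and distributed beamforming with fixed power fractions $\eta_m>0$ in the DAS ([5] takes $\eta_m=1/M$). A receiver at $x$ collects signal power $P_AG_x$, where

$$
G_x=\begin{cases}
r_{a,x}^{-\alpha}\,\dfrac{|\boldsymbol h_{a,o}^{\rm H}\boldsymbol h_{a,x}|^2}{\|\boldsymbol h_{a,o}\|^2}, & \text{CAS},\\[3mm]
\Big|\displaystyle\sum_{m=1}^M\sqrt{\eta_m}\,\frac{h_{a_m,o}^\dagger}{|h_{a_m,o}|}\,h_{a_m,x}\,r_{a_m,x}^{-\alpha/2}\Big|^2, & \text{DAS},
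\end{cases}\tag{1}
$$

and $\boldsymbol h_{a,x}=(h_{a_m,x})_{m=1}^M$. The interference power is

$$
I_x=P_J\sum_{j\in\Phi_J}|h_{j,x}|^2\,r_{j,x}^{-\alpha}.\tag{2}
$$

It is independent of $G_x$, and is almost surely finite because $\alpha>2$.

### B. Detection of Covert Communications

A warden at $w$ compares his received power with a threshold $\xi$. He separates silence from transmission exactly when $I_w\le\xi<I_w+P_AG_w$. In the worst case he picks the best threshold for his location, and succeeds with probability

$$
p_w(P_A)=\sup_{\xi>0}\ \mathbb P\{I_w\le\xi<I_w+P_AG_w\}.\tag{3}
$$

Let $\bar p(P_A)$ be the average of $p_w(P_A)$ over $w\in\mathcal B(o,D)$.

### C. Performance Metrics

*1) Covert outage probability:* As in [5, Sec. III-A], the wardens' detections are assumed independent, so that

$$
\mathcal O=1-\big(1-\bar p(P_A)\big)^N.\tag{4}
$$

*2) Connectivity probability:* For a rate $R$ and $\beta=e^R-1$,

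$$
\mathcal C=\mathbb P\{P_AG_o\ge\beta I_o\}.\tag{5}
$$

*3) Covert throughput:* For a tolerance $\epsilon\in[0,1]$, the maximal covert throughput is

$$
\mathcal T^*=\sup\{R\,\mathcal C:\ P_A>0,\ R>0,\ \mathcal O\le\epsilon\},\tag{6}
$$

with value zero if no power is feasible.

The high-reliability version of (6), for which [5, Proposition 1] is stated, replaces $\mathcal C$ by

$$
\mathcal C_o=\begin{cases}(1+Kz)e^{-z},&\text{CAS},\\ 1-z,&\text{DAS},\end{cases}
\qquad z=\phi\beta^\delta,\qquad \phi=\frac{c\,\lambda_JP_J^\delta}{P_A^\delta}.\tag{7}
$$

Its optimal value and optimal rate are written $\mathcal T_o$ and $R_o$. For the CAS, $c=\kappa r_{a,o}^2$ with $\kappa=\pi\Gamma(1+\delta)\Gamma(1-\delta)$, and $K$ is the telescoping sum

$$
K=\sum_{m=1}^{M-1}\frac{\delta}{m}\prod_{l=1}^{m-1}\Big(1-\frac\delta l\Big)=1-\prod_{l=1}^{M-1}\Big(1-\frac\delta l\Big)\in[0,1).\tag{8}
$$

For the DAS, $\phi$ is the coefficient called $W$ in [5]. There $c>0$ is determined by $\alpha$, the antenna positions, and the power fractions, and its value will not matter. Equation (7) serves only to define a second objective. Its accuracy as an approximation is never used.

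## III. Centralized and Distributed Antenna Systems

This section proves the main result for the two systems together.

**Theorem 1.** *For both the CAS and the DAS, and for all $\alpha>2$, $M$, $N$, and $\epsilon$, the throughputs $\mathcal T^*$ and $\mathcal T_o$ and their optimal rates do not depend on $\lambda_J$ or $P_J$. The feasible and the optimal transmit powers are proportional to $\sigma\triangleq\lambda_J^{\alpha/2}P_J$.*

*Proof:* Let $I$ denote the interference at the origin when $\lambda_J=P_J=1$, taken independent of the gains (1). Fix a receiver $x$. The map $y\mapsto\sqrt{\lambda_J}\,(y-x)$ multiplies areas by $\lambda_J$, so it turns $\Phi_J$ into a PPP of unit density. Hence

$$
\frac{I_x}{\sigma}=\sum_{j\in\Phi_J}|h_{j,x}|^2\big(\sqrt{\lambda_J}\,r_{j,x}\big)^{-\alpha}
$$

has the law of $I$. Put $P_A=\sigma u$ and $\xi=\sigma t$. Then (3), (5), and (7) read

$$
p_w=\sup_{t>0}\mathbb P\{I\le t<I+uG_w\},\qquad
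\mathcal C=\mathbb P\{uG_o\ge\beta I\},\qquad
\phi=c\,u^{-\delta}.\tag{9}
$$

Neither $\lambda_J$ nor $P_J$ occurs in (9), and $u$ ranges over $(0,\infty)$ as $P_A$ does. In the variables $(u,R)$, the constraint and both objectives are therefore the same for all $\lambda_J$ and $P_J$. So are the feasible sets, the optimal values, and the maximizers. ∎

**Remark 1.** The proof uses neither the form of $G_x$ nor Rayleigh fading. It still applies if the power fractions are optimized, if a constraint on $\mathcal C$ is added, or if Willie knows $G_w$ when choosing his threshold (condition on $G_w$). In particular, it also yields [4, Theorems 1 and 2].

**Remark 2.** The independence in (4) is a modeling assumption inherited from [5]. If wardens are instead correlated through a common realization of $\Phi_J$, no exact invariance in $\lambda_J$ is claimed. In that model one still has $\bar p\le\mathcal O\le N\bar p$. The throughput then lies between the single-warden values for tolerances $\epsilon/N$ and $\epsilon$, and both of these are invariant.

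## IV. Covert Throughput Maximization

This section establishes the remaining assertions of [5, Proposition 1], which concern $M$, $\epsilon$, $N$, and $r_{a,o}$. By Theorem 1 it suffices to take $\lambda_J=P_J=1$. Assume $0<\epsilon<1$, and rewrite the constraint $\mathcal O\le\epsilon$ as

$$
\bar p(P_A)\le\theta\triangleq1-(1-\epsilon)^{1/N}.\tag{10}
$$

### A. Optimal $P_A$

**Lemma 1.** *The feasible powers form an interval $(0,P_{\max}]$ with $\bar p(P_{\max})=\theta$. The power $P_{\max}$ strictly increases with $\epsilon$ and strictly decreases with $N$. For the CAS it does not depend on $M$.*

*Proof:* Let $d$ be the distance to the nearest interferer. Since $\mathbb P\{d>s\}=e^{-\pi s^2}$, the moment $b=\mathbb E[d^\alpha]$ is finite. Given everything except that interferer's fading, $I$ is a constant plus an exponential variable, whose density is at most $d^\alpha$. Thus $I$ has a density bounded by $b$.

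Raising the power from $P$ to $P'$ enlarges the event in (3) by $\{\xi-P'G_w<I_w\le\xi-PG_w\}$. Therefore

$$
0\le p_w(P')-p_w(P)\le b\,(P'-P)\,\mathbb E[G_w].\tag{11}
$$

So $p_w$ is continuous and nondecreasing for every $w$ other than an antenna position. Also $p_w(0)=0$, and the choice $\xi=\sqrt P$ shows that $p_w(P)\to1$ as $P\to\infty$. By bounded convergence, $\bar p$ has the same properties. Hence $P_{\max}$ exists, satisfies $\bar p(P_{\max})=\theta$, and strictly increases with $\theta$. The claims on $\epsilon$ and $N$ follow from (10).

For the CAS, $\boldsymbol h_{a,o}^{\rm H}\boldsymbol h_{a,w}/\|\boldsymbol h_{a,o}\|$ is $\mathcal{CN}(0,1)$ given $\boldsymbol h_{a,o}$. Thus $G_w$ is exponential with mean $r_{a,w}^{-\alpha}$, and $\bar p$ does not involve $M$. ∎

### B. Optimal $R$

The next lemma treats both objectives in (7). The case $K=0$ is a classical rate optimization for Poisson networks [9].

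**Lemma 2.** *For fixed $\phi>0$, the function $R\,\mathcal C_o$ has a unique maximizer $R>0$. The maximizer and the maximum strictly decrease with $\phi$ and, for the CAS, strictly increase with $K$.*

*Proof:* Only the range $\mathcal C_o>0$ matters. On it, set

$$
H(z)\triangleq-z\,\frac{d\ln\mathcal C_o}{dz}=\begin{cases}z\Big(1-\dfrac{K}{1+Kz}\Big),&\text{CAS},\\[3mm] \dfrac{z}{1-z},&\text{DAS}.\end{cases}
$$

Since $0\le K<1$, in both cases $H$ strictly increases from $0$ to $\infty$. For the CAS it also strictly decreases with $K$. With $R=\ln(1+\beta)$,

$$
\beta\,\frac{d\ln(R\,\mathcal C_o)}{d\beta}=\frac{1-e^{-R}}{R}-\delta H(\phi\beta^\delta).\tag{12}
$$

The first term equals $\int_0^1e^{-Rs}\,ds$. So the right side strictly decreases from $1$ to $-\infty$ as $\beta$ grows, and its only zero is the maximizer. Increasing $\phi$ or decreasing $K$ lowers the right side, which moves the zero to the left. Either change also lowers $\mathcal C_o$ at every rate, and hence lowers the maximum. ∎

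Combining the two lemmas gives the following result.

**Proposition 1.** *For both systems, $R_o$ and $\mathcal T_o$ strictly increase with $\epsilon$ and strictly decrease with $N$. For the CAS they strictly increase with $M$, and they strictly decrease with $r_{a,o}$ if the transmit power is held fixed. The exact throughput $\mathcal T^*$ obeys the same monotonicities in the non-strict sense.*

*Proof:* Since $\phi=cP_A^{-\delta}$, Lemma 2 shows that $P_{\max}$ is the optimal power. By Lemma 1, the resulting $\phi$ decreases with $\epsilon$ and increases with $N$. For the CAS, increasing $M$ leaves $\phi$ unchanged and raises $K$ by (8), while increasing $r_{a,o}$ at a fixed power raises $\phi$. Lemma 2 now gives each claim on $R_o$ and $\mathcal T_o$.

For $\mathcal T^*$, note that (5) is nondecreasing in $P_AG_o$, and that $G_o=r_{a,o}^{-\alpha}\sum_{m=1}^M|h_{a_m,o}|^2$ for the CAS. The claims follow from Lemma 1. ∎

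### C. Effect of the Distance

In [5, Proposition 1], the decrease with $r_{a,o}$ is stated without fixing the power, although the argument in [5, Appendix D] treats $P_{\max}$ as constant in $r_{a,o}$. Moving Alice also changes her distances to the wardens, and the qualification cannot be dropped.

**Proposition 2.** *Consider the CAS with any $\alpha>2$, $M$, $N$, and $D$, and let the power be optimized at each distance. For all sufficiently small $\epsilon>0$, both $R_o$ and $\mathcal T_o$ are strictly larger at $r_{a,o}=2D$ than at $r_{a,o}=D/2$.*

*Proof:* See the Appendix. ∎

## V. Conclusions

In the model of [5], the density and power of the interferers only set the unit in which power is measured. Alice chooses her power freely and each warden chooses his threshold freely, so this unit cannot affect the optimal rate or throughput of either architecture. The dependence on the number of antennas, the number of wardens, and the covertness tolerance follows from the continuity of the detection probability and one logarithmic derivative. A longer link reduces the throughput at a fixed power, but can increase it when it takes Alice away from the wardens.

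## Appendix: Proof of Proposition 2

Write $r=r_{a,o}$ and $\rho=P_{\max}r^{-\alpha}$, so that $\phi=\kappa\rho^{-\delta}$ at the optimal power. By Lemma 2, it suffices to show that $\rho$ is larger at $r=2D$ than at $r=D/2$. Recall that $\bar p(P_{\max})=\theta$ and that $G_w$ is exponential with mean $r_{a,w}^{-\alpha}$.

Let $r=2D$. Every warden has $r_{a,w}\ge r/2$, so (11) with $P=0$ and $P'=P_{\max}$ gives $\theta\le2^\alpha b\rho$. That is,

$$
\rho\ge\frac{\theta}{2^\alpha b}.\tag{13}
$$

Let $r=D/2$, and let $\mu>0$ be a median of $I$. If $r_{a,w}\le r\rho^{1/\alpha}$, then $P_{\max}G_w$ has mean at least one, and the threshold $\xi=\mu$ gives

$$
p_w(P_{\max})\ge\mathbb P\{I\le\mu\}\,\mathbb P\{P_{\max}G_w>\mu\}\ge q\triangleq\tfrac12e^{-\mu}.
$$

The disc of radius $r\min(1,\rho)^{1/\alpha}$ about Alice lies in $\mathcal B(o,D)$ and occupies a fraction $\min(1,\rho)^\delta/4$ of its area. Hence $\theta\ge q\min(1,\rho)^\delta/4$. For $\theta<q/4$, this forces

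$$
\rho\le(4\theta/q)^{\alpha/2}.\tag{14}
$$

The constants $b$ and $q$ depend only on $\alpha$, and $\theta\to0$ as $\epsilon\to0$. Since $\alpha/2>1$, the upper bound (14) is smaller than the lower bound (13) for all sufficiently small $\epsilon$. ∎
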